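\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}

\begin{document}
\title[Rank-two Brill--Noether loci of any speciality]{Direct images and
Pl\"ucker quadrics: irreducible components of rank-two Brill--Noether loci of
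any speciality on a general $\nu$-gonal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14H51, 14D20}
\keywords{Stable vector bundles; Brill--Noether loci; Gonality; Splitting types}

\begin{abstract}
We classify the irreducible components of the locus of stable rank-two bundles
with at least $k$ sections on a general $\nu$-gonal curve of genus $g$. The
classification holds for every speciality if $k\ge g+1$, and for every degree if
the speciality is at most three. All components are generically smooth, and we
give their dimensions and their general points. Their number can be quadratic in
$g$. For a general determinant the classification holds as soon as $4k>3g-3$,
and there are at most three components. The main tool is a degree bound for
families of quadrics containing the fibres of the gonal map.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

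Let $C$ be a smooth complex projective curve of genus $g$, and let $U^s_C(d)$ be
the moduli space of stable bundles of rank two and degree $d$ on $C$. For
$2g-2\le d\le 4g-4$ and $i\ge1$, put $k=k_i:=d-2g+2+i$. The {\em Brill--Noether
locus of speciality $i$} is the determinantal scheme
\[
B:=B^{k_i}_d\cap U^s_C(d)=\{[\F]\in U^s_C(d)\mid h^0(\F)\ge k\}
=\{[\F]\in U^s_C(d)\mid h^1(\F)\ge i\}.
\]
Each of its components has dimension at least $\rho^{k_i}_d:=4g-3-ik$. A
component is {\em regular} if it is generically smooth of that dimension, and
{\em superabundant} otherwise.

In this paper $C$ is a {\em general $\nu$-gonal curve}. This means that
$3\le\nu<\lfloor\frac{g+3}{2}\rfloor$ and that $C$ carries a cover
$f:C\to\Pp^1$ of degree $\nu$ which is general in the Hurwitz scheme. We write
$A:=f^*\Oc_{\Pp^1}(1)$. In rank one, the components of the Brill--Noether loci
of $C$ are described by the splitting types of direct images under $f$
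\cite{CJ,Lar,LLV}. In rank two, speciality one was studied on every curve by
Sundaram and Laumon \cite{Su,Lau}, and speciality two by Teixidor i Bigas
\cite{T1}. On a general $\nu$-gonal curve, Choi, Flamini and Kim obtained the
following two results.

\medskip\noindent
{\bf Result} (\cite{CFK1}) {\em For $i=2$ the locus $B$ has at most two
components, and they are determined for every $d$.}

\medskip\noindent
{\bf Result} (\cite{CFK2}) {\em For $i=3$ the locus $B$ is empty if $d\ge4g-6$,
or if $d\ge 4g-4-2\nu$ and $\nu<\frac{g-2}{4}$. In suitable ranges of
$(g,\nu,d)$ it has a component of dimension $6g-6-4\nu-d$, a component of
dimension $8g-11-2\nu-2d$, and a regular component.}

\medskip
The second result leaves several intervals of degrees open, and it does not
decide whether further components exist. We know of no classification on these
curves for $i\ge4$. Even on curves with general moduli, superabundant components
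appear when $i=4$ \cite{FO}.

Here we treat all specialities at once. We use Serre duality and work with
\[
\E:=\omega_C\otimes\F^\vee,\qquad e:=\deg\E=4g-4-d,
\]
so that $B$ becomes the locus of stable $\E$ with $h^0(\E)\ge i$. Let
$V(\E)\subseteq f_*\E$ be the sum of the summands of non-negative degree, and
let $p(\E)$ be its rank. The {\em type} of a component of $B$ is the value of
$p(\E)$ at its general point. We set
\[
\rho_p:=\rho^{k_i}_d+(i-p)(k+p-2\nu).
\]
An {\em elementary transformation} of $\E_0$ is a bundle containing $\E_0$ as a
subsheaf of finite colength. Line bundles are written additively. Our main
result is the following.

\begin{mainthm}
Let $C$ be a general $\nu$-gonal curve of genus $g$, and let $2g-2\le d\le4g-4$.
Assume that $k\ge g+1$ or that $i\le3$. Then all irreducible components of $B$
are generically smooth, and they are precisely the following, without
repetitions.

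\smallskip\noindent
(A) Suppose that $e>2\nu(i-1)$, and that $i=1$ or $k\ge2\nu-1$. Then there is
one component $\B_1$ of type $1$. It has dimension $\rho_1=2g-2+e-2\nu(i-1)$,
and its general point is a general extension of a general line bundle by
$(i-1)A$.

\smallskip\noindent
(B) Suppose that $i\ge2$, that $e\ge\nu(i-2)+3$ if $i$ is even and
$e\ge\nu(i-1)+1$ if $i$ is odd, and that $i=2$ or $k\ge2\nu-2$. Then there is one
component $\B_2$ of type $2$. It has dimension $\rho_2=2e-3-2\nu(i-2)$, and its
general point is a general elementary transformation of
$(\lfloor i/2\rfloor-1)A\oplus(\lceil i/2\rceil-1)A$.

\smallskip\noindent
(C) Suppose that $m:=i-3\ge0$, that $\rho_3=3e-2g-6-2\nu m\ge0$, and that
$e\ge g+2+2m$ if $\nu=3$. Then there is a union $\B_3$ of components of type $3$
and dimension $\rho_3$, which is irreducible if $\rho_3>0$. Its general point is
generated by global sections, and $\wedge^2V(\E)\to f_*\det\E$ is injective.

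\smallskip\noindent
(D) Suppose that $m:=i-3\ge0$, and let $(j,\mu)$ be any pair of integers with
\begin{equation}\label{eq:D}\tag{$*$}
\begin{gathered}
g+2+\nu(m-j)\le2\mu<e,\qquad \mu+j\nu\le e,\\
x_j:=k-g+(\nu-2)m-(\nu-3)j\ge0 .
\end{gathered}
\end{equation}
Then there is a non-empty union $\B_{j,\mu}$ of components of type $3$ and
dimension $\rho_3+x_j$, which is irreducible if the first inequality is strict.
Its general point is a general elementary transformation of an extension of $jA$
by a line bundle of degree $\mu$, constructed in \S\,\ref{ss:three}.
\end{mainthm}

\begin{proof}
Every component has type at most three. This is clear if $i\le3$, and it is
Corollary \ref{cor:four} if $k\ge g+1$. Types one and two are settled by
Proposition \ref{prop:12}. Proposition \ref{prop:cand} shows that a component of
type three is as in (C) or (D). Propositions \ref{prop:exist} and \ref{prop:i3}
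show that these components exist.
\end{proof}

\begin{remark*}
(i) If $\rho_3=0$ in (C), or if $2\mu=g+2+\nu(m-j)$ in (D), the components
correspond to the points of a finite splitting locus of line bundles. These
points are counted in \cite[Thm.\,1.4]{LLV}.

(ii) For $i=3$, the loci $\B_1,\B_2,\B_3$ are those found in \cite{CFK2}, now
with their exact ranges of existence. (Part (E-ii) of the theorem in \cite{CFK2}
should be read with $\nu\ge4$, as in the lemma used for its proof.) The
components (D) do not appear there. For $\nu=i=3$ and $d=3g-5$ there are
$g^2/24+O(g)$ pairs $(j,\mu)$.

(iii) As an example in higher speciality, take $g=30$, $\nu=4$, $i=5$ and
$d=86$, so that $\rho_d^{k_i}=-48$. Then $B$ consists of $\B_2$, of dimension
$33$, of $\B_3$, of dimension $8$, and of $\B_{3,14}$, $\B_{4,12}$, $\B_{4,13}$,
$\B_{4,14}$, $\B_{5,10}$, of dimensions $12,11,11,11,10$.

(iv) We do not obtain the classification when $i\ge4$ and $k\le g$. In that
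range, types one and two are still given by (A) and (B), but the components of
type at least four remain to be determined. Such components exist for $k=g-3$
(Remark \ref{rem:sharp}), so the bound $k\ge g+1$ is close to optimal for our
list.
\end{remark*}

With a general determinant the classification extends to a larger range. For
$i=4$ it covers all degrees in which the expected dimension $3g-3-ik$ is
negative.

\begin{maincor}
Let $\xi\in\Pic^d(C)$ be general, and let $B_\xi\subseteq B$ be the locus where
$\det\F\cong\xi$. Assume that $4k>3g-3$ or that $i\le3$. Then $B_\xi$ has at most
one component of each type $p=1,2,3$, and no others. The component of type $p$
is generically smooth of dimension $\rho_p-g$. It exists exactly in the
following cases:
\begin{itemize}
\item $p=1$: $e>2\nu(i-1)$, and $i=1$ or $k\ge2\nu-1$;
\item $p=2$: $i\ge2$, $e\ge g+\nu(i-2)$, and $i=2$ or $k\ge2\nu-2$;
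\item $p=3$: $i\ge3$ and $3a+\min\{b,3\}\ge2i-3$, where $e+1-g=a\nu+b$ with
$0\le b<\nu$.
\end{itemize}
\end{maincor}

The proof is in \S\,\ref{ss:det}. Components of type at most three are reduced
to the rank-one theory of \cite{Lar,LLV}, and the main point is to exclude
higher types. It is well known that four sections of a rank-two bundle give a
quadric of rank at most six containing the curve \cite{GMN,FO}. We apply this
construction on the fibres of $f$ and prove a degree bound for the resulting
quadrics (Theorem \ref{thm:quad}). The first part of that theorem is an analogue
over the Hurwitz scheme of Teixidor i Bigas' theorem that
$\Sym^2H^0(L)\to H^0(2L)$ is injective on a general curve when $\deg L\le g+1$
\cite{T2}; see also \cite[Rem.\,5.6]{Fa}. As in her proof, we follow orders of
vanishing along a degenerate curve, in the manner of Eisenbud and Harris
\cite{EH}. The second part also uses their idea of forcing ramification in a
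complete family. For recent work on quadrics containing a curve with general
moduli, see \cite{Li,Ro}.

\section{Preliminaries}

We work over $\mathbb C$. Our assumption on $\nu$ says that $6\le2\nu\le g+1$.
We write $K$ for the canonical bundle. A bundle on $\Pp^1$ is {\em balanced} if
the degrees of its summands differ by at most one; it then has $h^0=0$ or
$h^1=0$. A subsheaf $W\subseteq f_*\E$ {\em generates} $\E$ if $f^*W\to\E$ is
surjective. Note that $\chi(\E)=i-k\le0$ for $\E\in B$, and that
\begin{equation}\label{eq:rho}
\rho_p=4g-3+p(e+2-2g)-2\nu(i-p)-p^2 .
\end{equation}

\subsection{Line bundles on a general $\nu$-gonal curve}
We use the following known facts.

\begin{theorem}\label{thm:known}
$(i)$ {\rm(\cite[Thm.\,1.2 and its proof]{Lar})} For every line bundle $M$, the
map $H^1(\Oc_C)\to H^1(\mathcal End\,f_*M)$ is surjective. Dually, the
multiplication map $H^0(f_*M\otimes f_*(K-M))\to H^0(K)$ is injective.

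$(ii)$ {\rm(\cite[Thm.\,1.2]{Lar}, \cite[Thm.\,1.2]{LLV})} Let $H$ be a bundle
of rank $\nu$ on $\Pp^1$, and put $u=h^1(\mathcal End\,H)$. The locus
$\{M\mid f_*M\cong H\}$ is non-empty if and only if $u\le g$. It then has
dimension $g-u$, and it is irreducible if $u<g$.

$(iii)$ {\rm(\cite{Ba})} $h^0(cA)=\max\{c+1,\chi(cA)\}$ for every $c\ge0$.
\end{theorem}

Suppose that $W\subseteq f_*M$ generates $M$, and let $\mathcal M_W$ be the
kernel of $f^*W\to M$. By $(i)$, the map $H^0(f^*W\otimes(K-M))\to H^0(K)$ is
injective. Serre duality gives
\begin{equation}\label{eq:petri}
H^1(\mathcal M_W^\vee\otimes M)=0 .
\end{equation}

For $1\le r\le\nu$, let $\G(\mu;r,\delta)$ be the relative Quot scheme of pairs
$(M,W)$, where $M\in\Pic^\mu(C)$ and $W\subseteq f_*M$ is a subsheaf of rank $r$
and degree $\delta$. Put
\[
\sigma(\mu;r,\delta):=g+r(\mu+1-g)-\nu\delta-r^2 .
\]

\begin{lemma}\label{lem:G}
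Write $\G=\G(\mu;r,\delta)$ and $\sigma=\sigma(\mu;r,\delta)$.

$(i)$ If $\G$ is not empty, it is smooth of pure dimension $\sigma$. In
particular $\sigma\ge0$.

$(ii)$ At a general point of any component of $\G$, the bundle $W$ is balanced,
$f_*M/W$ is a balanced bundle if $r<\nu$, and $W$ generates $M$ if $r\ge2$.

$(iii)$ Let $r\in\{2,3\}$. If $r<\nu$, then $\G$ is non-empty for $\sigma\ge0$
and irreducible for $\sigma>0$. If $r=\nu=3$, then $\G$ is non-empty exactly
when $\mu\ge g+2+\delta$, and it is then irreducible.
\end{lemma}

\begin{proof}
Let $\mathfrak F$ be the stack of inclusions $W\subseteq H$ of bundles on
$\Pp^1$ with the given ranks and degrees, and put $Q=H/W$. It is open in the
stack of extensions of a coherent sheaf by a bundle, so it is smooth and
irreducible. Its dimension exceeds that of the stack of bundles $H$ by
$\chi(W^\vee\otimes Q)=\sigma-g$. By Theorem \ref{thm:known}$(i)$, the map
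$M\mapsto f_*M$ is smooth. Hence so is its base change $\G\to\mathfrak F$. This
gives $(i)$ and the first two claims of $(ii)$. Pairs with a base point come
from $\G(\mu-1;r,\delta)\times C$, which has dimension $\sigma-r+1$. This gives
the third claim.

Let $r<\nu$, and let $W\subseteq H$ be a general point of $\mathfrak F$. The
subsheaves of $H$ isomorphic to $W$ form an irreducible family of dimension
$h^0(W^\vee\otimes Q)$. Comparing dimensions gives
$u:=h^1(\mathcal End\,H)=h^1(W^\vee\otimes Q)$. A dense open subset of $\G$ is
fibred in these families over $\{M\mid f_*M\cong H\}$. If
$h^0(W^\vee\otimes Q)=0$, then $\sigma=g-u$. Otherwise $W^\vee\otimes Q$ has a
summand of non-negative degree. As $W$ and $Q$ are balanced, its $H^1$ then
comes from at most $(r-1)(\nu-r-1)<g$ summands $\Oc(-2)$, so $u<g$ and
$\sigma>0$. In both cases $(iii)$ follows from Theorem \ref{thm:known}$(ii)$. If
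$r=\nu=3$, then $\G$ parametrizes torsion quotients of $f_*M$ of length
$\mu-g-2-\delta$, and the claim is clear.
\end{proof}

\subsection{Elementary transformations}
The elementary transformations of colength $\ell$ of a rank-two bundle $\E_0$
form a smooth irreducible Quot scheme of dimension $2\ell$. The next lemma is
standard, cf.\ \cite{LN}.

\begin{lemma}\label{lem:elm}
Let $\E$ be a general elementary transformation of $\E_0$ of colength $\ell$.

$(i)$ $\det\E=\det\E_0+D$, with $D$ a general effective divisor of degree
$\ell$. A given line subbundle of $\E_0$ stays saturated in $\E$. For a given
line bundle $N$ we have
$h^0(\E\otimes N)=\max\{h^0(\E_0\otimes N),\chi(\E\otimes N)\}$.

$(ii)$ If $\E_0$ is stable, then so is $\E$. Dually, a general subsheaf of given
finite colength in a stable bundle is stable.

$(iii)$ If $\E_0$ has a line subbundle $M$ with $\deg\E_0\le2\deg M<\deg\E$, then
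$\E$ is stable, unless $\E_0\cong M\oplus M$ and $\ell\le2$.
\end{lemma}

\begin{proof}
We obtain $\E$ in $\ell$ steps, each centred at a general point of the
associated ruled surface. Each step lowers $h^1(\E\otimes N)$ by one, unless it
is already zero. This gives $(i)$.

Let $s$ be the degree of the bundle minus twice the maximal degree of a line
subbundle. A step changes $s$ by $\pm1$. It raises $s$ if there are only
finitely many maximal line subbundles, since these miss the centre. This
finiteness holds if $s<0$. It holds if $s=0$, unless the bundle has the form
$M\oplus M$.

It also holds if $s=1$. Indeed, let $L$ be the determinant and let $M_1\ne M_2$
be maximal subbundles. Then $L-M_1-M_2\sim x$ for a point $x$. Moreover
$M_1\not\cong M_2$, since otherwise a combination of the two inclusions would
vanish at $x$. An infinite family would therefore give an irreducible curve
$T\subset\Pic(C)$ with $T+T=L-C$. Then $C\subset\Pic^1(C)$ would be invariant
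under infinitely many translations, which is impossible.

Now $(ii)$ follows. In $(iii)$, the bundle $M\oplus M$ cannot appear after the
first step, because the determinant moves. If $\E_0=M\oplus M$, the first step
gives $M(x)\oplus M$, and we apply the result to this bundle.
\end{proof}

\subsection{Dimension and tangent spaces of Brill--Noether loci}
If $h^0(\E)=i$ and $p(\E)=p$, then $V(\E)$ has degree $i-p$. It is the image of
$H^0(\E)\otimes\Oc\to f_*\E$, so $p(\E)$ is lower semicontinuous on the locus
$h^0(\E)=i$.

\begin{lemma}\label{lem:dim}
$(i)$ {\rm(cf.\ \cite{Lau})} The general point of any component of $B$ has
$h^0(\E)=i$.

$(ii)$ If $\E\in B$ has $h^0(\E)=i$ and $p(\E)=p$, then $\dim_\E B\ge\rho_p$.

$(iii)$ Suppose in addition that $V=V(\E)$ is balanced, and that $p=i$ or $f_*\E$
has no summand $\Oc(-1)$. Let $\K$ be the kernel of $f^*V\to\E$. Then
$\dim T_\E B=\rho_p+h^1(\E\otimes\K^\vee)$.
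\end{lemma}

\begin{proof}
$(i)$ Suppose that $h^0(\E)>i$. A general subsheaf $\E_1\subset\E$ of colength
one has $h^0(\E)-1$ sections. By Lemma \ref{lem:elm}$(i)$, so does its general
elementary transformation of colength one, and this specializes to $\E$.

$(ii)$ Write $f_*\E=V\oplus V'$. By \eqref{eq:rho} we have
$\chi(V^\vee\otimes V')=\rho_p-(4g-3)$. Take a universal bundle on an \'etale
neighbourhood of $\E$ in the moduli space, and form the fibre product with the
smooth stack of inclusions of bundles on $\Pp^1$, as in Lemma \ref{lem:G}. At
the point $V\subseteq f_*\E$ it has dimension at least
$4g-3+\chi(V^\vee\otimes V')=\rho_p$. Near this point it maps to $B$, and the
map is quasi-finite because $\Hom(V,V')=0$.

$(iii)$ The space $T_\E B$ is the annihilator of the image of the Petri map,
which factors as
\[
H^0(\E)\otimes H^0(K\otimes\E^\vee)\xrightarrow{\ \alpha\ }
H^0(f^*V\otimes K\otimes\E^\vee)\xrightarrow{\ \beta\ }
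H^0(\E\otimes K\otimes\E^\vee).
\]
We have $f_*(K\otimes\E^\vee)=V^\vee(-2)\oplus V'^\vee(-2)$. As $V$ is balanced,
the middle space is $H^0(V\otimes V'^\vee(-2))$, of dimension $4g-3-\rho_p$. The
map $\alpha$ is surjective, because either $V$ is trivial or both $V$ and
$V'^\vee(-2)$ are globally generated. Finally,
$\ker\beta=H^0(\K\otimes K\otimes\E^\vee)$ is dual to $H^1(\E\otimes\K^\vee)$.
\end{proof}

\section{Auxiliary results on quadrics along the fibres of $f$}

In this section $e$ and $m$ are arbitrary integers. For a line bundle $L$, let
\[
I(L):=\ker\big(\Sym^2f_*L\to f_*(2L)\big)\subset f_*L\otimes f_*L .
\]
The multiplication map is surjective, so $I(L)$ is a vector bundle whose
formation commutes with base change. A section $q\in H^0(I(L)(-m))$ is a
symmetric map $(f_*L)^\vee\to f_*L(-m)$. We call $q$ {\em of Pl\"ucker type} if
$\wedge^7q=0$ and $\wedge^6q=\omega\otimes\omega$ for some
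$\omega\in H^0((\wedge^6f_*L)(-3m))$. This is a closed condition in families,
since $\omega\mapsto\omega\otimes\omega$ is a finite map.

\begin{theorem}\label{thm:quad}
$(i)$ If $H^0(I(L)(-m))\ne0$ for some $L\in\Pic^e(C)$, then $2e-\nu m\ge2g+4$.

$(ii)$ If $I(L)(-m)$ has a non-zero section of Pl\"ucker type for a general
$L\in\Pic^e(C)$, then $4e-2\nu m\ge5g+11$.
\end{theorem}

\subsection{Weights at a point of total ramification}
Let $h:Y\to\Pp^1$ be any cover of degree $\nu$ which is totally ramified at $P$.
Choose local coordinates with $t=z^\nu$, and trivialize $L$ and $\Oc(-m)$. A
meromorphic section $q$ of $h_*L\otimes h_*L$ is then a function $q(z_1,z_2)$ on
the curve $z_1^\nu=z_2^\nu$. Its {\em weight} is
\[
w_P(q):=\min_{\zeta^\nu=1}\ord_z q(z,\zeta z).
\]
Suppose that $s_1,\dots,s_\nu$ are local sections of $L$ whose orders $a_j$ are
distinct modulo $\nu$. The characters $\zeta\mapsto\zeta^{a_l}$ are linearly
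independent, so leading terms cannot cancel, and
\begin{equation}\label{eq:weight}
w_P\Big(\sum c_{jl}(t)\,s_j\otimes s_l\Big)
=\min_{j,l}\{\nu\ord_t c_{jl}+a_j+a_l\}.
\end{equation}

Write $q=\sum q_{ab}(t)\,z^a\otimes z^b$ with $0\le a,b<\nu$, and let
$w=w_P(q)$. For each $b\in\mathbb Z/\nu$ there is exactly one monomial
$t^nz^a\otimes z^b$ of weight $w$. Let $\lambda_b$ be its coefficient in $q$. If
$q$ lies in $I(L)$, then $q$ is symmetric and $q(z,z)=0$, so
\begin{equation}\label{eq:lambda}
\lambda_b=\lambda_{w-b},\qquad\sum_b\lambda_b=0 .
\end{equation}
Let $n(q)$ be the number of orbits of the involution $b\mapsto w-b$ on the set
$S=\{b\mid\lambda_b\ne0\}$.

\begin{lemma}\label{lem:lead}
Let $q\ne0$ be a section of $I(L)(-m)$, regular at $h(P)$. Then $w\ge2$. If
$w\le3$, then $n(q)\le2$. If $q$ is of Pl\"ucker type, then $n(q)\le3$.
\end{lemma}

\begin{proof}
By \eqref{eq:lambda} we have $n(q)\ge2$. By regularity $S$ is contained in the
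image of $\{0,\dots,w\}$. This proves the first two claims.

Consider the principal minor of $(q_{ab})$ indexed by $S$. In its expansion, the
term given by $b\mapsto w-b$ has strictly smaller order than all the others. So
the minor is non-zero, of order $\sum_{b\in S}(w-2b)/\nu$. If $q$ is of
Pl\"ucker type, it follows that $|S|\le6$, and that the order is even when
$|S|=6$. The involution has at most two fixed points. So if $n(q)\ge4$, then $S$
consists of two pairs and two fixed points, and the fixed points differ by
$\nu/2$. Each pair contributes an even integer to the order, while the fixed
points contribute two consecutive integers. The order is then odd, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Let $Y$ have genus $\gamma\le1$, and let $h$ be totally ramified at points $P$
and $P'$ over $0$ and $\infty$. If $\gamma=1$, assume that $P-P'$ has order
exactly $\nu$. Let $\deg L=e$, and let $q\ne0$ be a rational section of $I(L)$
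which is regular outside $\{0,\infty\}$. Then $w_P(q)+w_{P'}(q)\le2e-2\gamma$.
\end{lemma}

\begin{proof}
We choose $\nu$ sections $s_a$ of $L$ on $Y\setminus\{P,P'\}$, indexed by $\nu$
consecutive integers $a$. The section $s_a$ has order $a$ at $P$, and we call
$b_a$ its order at $P'$. If $\gamma=0$ we take monomials, so that $b_a=e-a$.

If $\gamma=1$, let $s_a$ generate $H^0(L-aP-(e-1-a)P')$. Then $b_a=e-1-a$, unless
$L\sim cP+(e-c)P'$ with $a\equiv c$ or $a\equiv c-1$ modulo $\nu$. Such a $c$ is
unique modulo $\nu$. If it exists, we use the indices $c-1,\dots,c+\nu-2$ and
change two choices. We let $s_c$ have divisor $cP+(e-c)P'$, and we let $s_{c-1}$
be a general section of $L-(c-1)P-(e-c-1)P'\sim P+P'$. Thus $b_c=e-c$ and
$b_{c-1}=e-c-1$.

In all cases the $b_a$ are distinct modulo $\nu$, and
$\sum(a+b_a)=\nu(e-\gamma)$. Hence the orders of $\bigwedge_as_a$ at $0$ and
$\infty$ add up to
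\[
\sum\big(\lfloor a/\nu\rfloor+\lfloor b_a/\nu\rfloor\big)=e-\gamma-\nu+1
=\deg h_*L .
\]
So the $s_a$ form a basis of $h_*L$ over $\mathbb C[t,t^{-1}]$. Write
$q=\sum c_{aa'}s_a\otimes s_{a'}$. A non-zero Laurent polynomial has
$\ord_0+\ord_\infty\le0$. So \eqref{eq:weight} gives
\[
w_P(q)+w_{P'}(q)\le(a+b_a)+(a'+b_{a'})\qquad\text{whenever }c_{aa'}\ne0 .
\]
This proves the case $\gamma=0$. If $\gamma=1$, then $a+b_a\le e-1$ except for
$a=c$. So the bound can fail only if every term of $q$ involves $s_c$, that is,
$q=s_c\otimes u+u\otimes s_c$ with $u\ne0$. The image of this tensor in
$h_*(2L)$ is $2s_cu\ne0$, which contradicts $q\in I(L)$.
\end{proof}

\subsection{Degeneration to a chain of elliptic curves}
Let $h:Y\to\Pp^1$ be a cover with branch cycles $\tau,(1\,2),(1\,2),\tau^{-1}$,
where $\tau=(1\,2\cdots\nu)$ and the points of total ramification lie over $0$
and $\infty$. Then $Y$ has genus one and the monodromy group is $S_\nu$. The
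difference of these two points has order exactly $\nu$, since otherwise $h$
would factor through a non-trivial power map of $\Pp^1$.

Glue $g$ copies of $h$ into a chain along their points of total ramification. By
the theory of admissible covers, as in \cite[\S\,2]{LLV}, this chain is the
special fibre of a family of covers $\mathfrak f:\mathcal X\to\mathcal P$ over
$\mathbb C[[\pi]]$. Here $\mathcal X$ is regular, and $\mathfrak f$ is totally
ramified along two sections through the ends of the chain. Let
$f_0:C_0\to\Pp^1$ be the geometric generic fibre, and let $P,P'\in C_0$ be the
points given by the two sections. The monodromy group of $f_0$ contains that of
$h$, so it is $S_\nu$.

\begin{proposition}\label{prop:chain}
Let $L\in\Pic^e(C_0)$ and $0\ne q\in H^0(I(L)(-m))$. Then
$w_P(q)+w_{P'}(q)\le2e-2g-\nu m$.
\end{proposition}

\begin{proof}
After a finite base change and a resolution of the nodes, we may assume that $L$
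and $q$ are defined over $\mathbb C((\pi))$. The special fibre of $\mathcal X$
is now a chain $Y_1\cup\dots\cup Y_N$. It consists of $g$ copies of $Y$ and of
rational curves on which $\mathfrak f$ is $z\mapsto z^\nu$. Let $P_a$ be the node
$Y_a\cap Y_{a+1}$, and let $P_0$ and $P_N$ be the limits of $P$ and $P'$. At a
node, $\mathcal X$ has the formal equation $xy=\pi$, and $\mathfrak f$ is the
quotient by the maps $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ with $\zeta^\nu=1$.

Identify $\Oc(1)$ with $\Oc(f_0(P))$. Then $q$ becomes a rational section of
$I(L)$, regular outside $f_0(P)$, and its weight at $P$ increases by $\nu m$.
Let $\mathcal L_a$ be the extension of $L$ which has degree $e$ on $Y_a$ and
degree $0$ on the other components. A suitable multiple of $q$ by a power of
$\pi$ restricts to a non-zero rational section $q_a$ of
$I(\mathcal L_a|_{Y_a})$. It is regular outside the images of $P_{a-1}$ and
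$P_a$. Weights do not decrease under specialization, so
\[
w_{P_0}(q_1)\ge w_P(q)+\nu m,\qquad w_{P_N}(q_N)\ge w_{P'}(q).
\]

We claim that $w_{P_a}(q_a)+w_{P_a}(q_{a+1})\ge2e$. Near $P_a$, let
$Y_a=\{y=0\}$ and let $s$ be a generator of $\mathcal L_a$. Then $x^es$
generates $\mathcal L_{a+1}$. Restrict $q$ to the graphs of the $\nu$
automorphisms above, using the trivialization $s$. We get a vector of functions
$\sum_{n\in\mathbb Z}c_nx^n$ with $c_n\in\mathbb C((\pi))^\nu$. Let $v$ be the
$\pi$-adic valuation. Let $n_1$ be the least $n$ minimizing $v(c_n)$, and let
$n_2$ be the greatest $n$ minimizing $v(c_n)+n$. Then $w_{P_a}(q_a)=n_1$. Since
$x=\pi/y$, we also have $w_{P_a}(q_{a+1})=2e-n_2$. The inequalities
$v(c_{n_1})\le v(c_{n_2})$ and $v(c_{n_2})+n_2\le v(c_{n_1})+n_1$ give
$n_2\le n_1$. This proves the claim.

Summing Lemma \ref{lem:local} over all the components, we get
\[
w_P(q)+\nu m+2e(N-1)+w_{P'}(q)\le2eN-2g .\qedhere
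\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
The Hurwitz scheme is irreducible, and the pairs $(L,[q])$ form a scheme which
is proper over it. So if either hypothesis holds for a general cover, it holds
for every cover. We may therefore replace $f$ by $f_0$. Part $(i)$ now follows
from Proposition \ref{prop:chain}, as both weights are at least $2$.

For $(ii)$, let $Z$ be the projective scheme of pairs $(L,[q])$ with $q$ of
Pl\"ucker type. By hypothesis $\dim Z\ge g$. Fix a Poincar\'e bundle
$\mathcal L$, and put $\Lambda=\Oc_Z(1)\otimes\mathcal L_P^{\otimes2}$.

We first show that $\Lambda$ has positive degree on every complete curve
$T\subseteq Z$. Let $R$ be the normalization of the closure of
$(C_0\times_{\Pp^1}C_0)\setminus\Delta$. It is irreducible, because the
monodromy group is $S_\nu$. The tautological $q$ is a section of a line bundle
on $T\times R$. It is not identically zero on any fibre over $T$, and the line
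bundle has degree $\deg\Lambda|_T$ on each $T\times\{r\}$. Suppose that this
degree is not positive. Then the divisor of $q$ is pulled back from $R$. So
$\mathrm{pr}_1^*L+\mathrm{pr}_2^*L$ is constant along $T$, and so is its
push-forward $(\nu-2)L+eA$ under $\mathrm{pr}_1$. Hence $L$ is constant, and then
$[q]$ is constant, a contradiction.

Now let $Z'\subseteq Z$ be closed and irreducible, and let $w$ be the weight at
$P$ of its general point. The coefficients $\lambda_b$ in weight $w$ are
sections of $\Lambda$ on $Z'$. By \eqref{eq:lambda} and Lemma \ref{lem:lead},
they span a space of dimension at most $c$, where $c=1$ if $w\le3$ and $c=2$
otherwise. If $\dim Z'\ge c$, the positivity of $\Lambda$ shows that their
common zero locus is non-empty, of codimension at most $c$. On this locus the
weight is at least $w+1$. The same argument applies at $P'$.

Starting from $Z$, we thus reach $w_{P'}\ge4$ and $w_P\ge4$ at a cost of at most
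four dimensions. Each further unit of $w_P$ costs at most two. So some point of
$Z$ has $w_P+w_{P'}\ge8+\lfloor(g-4)/2\rfloor\ge(g+11)/2$. Proposition
\ref{prop:chain} gives $(ii)$.
\end{proof}

\subsection{Subsheaves of rank four}
We return to the general cover $f:C\to\Pp^1$.

\begin{proposition}\label{prop:four}
Let $\E$ be semistable of rank two and degree $e$, and let $V\subseteq f_*\E$ be
a subsheaf of rank four and degree $m$. Then $2e-\nu m\ge2g+4$. If $\det\E$ is
general, then $4e-2\nu m\ge5g+11$.
\end{proposition}

\begin{proof}
Let $L=\det\E$, and let $\psi:\wedge^2V\to f_*L$ be the natural map. The
non-degenerate Pl\"ucker form $q_0:\wedge^4V\to\Sym^2(\wedge^2V)$, composed with
$\Sym^2\psi$, gives a section $q$ of $\Sym^2(f_*L)(-m)$. By the Pl\"ucker
relation, $q$ lies in $I(L)(-m)$, and it is of Pl\"ucker type by construction.
If $q\ne0$, we apply Theorem \ref{thm:quad}.

Suppose that $q=0$. At the generic point of $\Pp^1$, the kernel of $\psi$ then
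contains its own orthogonal complement, so it contains a maximal isotropic
subspace. Such a subspace has the form $v\wedge V$ with $v\ne0$, or $\wedge^2U$
with $\dim U=3$. In both cases there is a line subbundle $M\subset\E$ such that
$V\cap f_*M$ has rank at least three. Let $\mu=\deg M\le e/2$.

If the rank is four, then $0\le\sigma(\mu;4,m)\le2e-\nu m-3g-12$, and both
inequalities follow. If the rank is three, let $\delta$ be the degree of
$V\cap f_*M$. Then $\Oc(m-\delta)$ injects into $f_*(\E/M)$, so
$L-M-(m-\delta)A$ is effective. Hence $L$ lies in a locus of dimension at most
\[
\sigma(\mu;3,\delta)+\big(e-\mu-\nu(m-\delta)\big)\le2e-\nu m-2g-6 .
\]
This number is at least $0$, and it is at least $g$ if $L$ is general. Again
both inequalities follow.
\end{proof}

\begin{corollary}\label{cor:four}
Let $\E$ be stable of rank two with $p(\E)\ge4$. Then $h^1(\E)\le g$. If
$\det\E$ is general, then $4h^1(\E)\le3g-3$.
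\end{corollary}

\begin{proof}
Let $\ell=h^0(\E)-4$. Each point of the ruled surface of $\E$ defines, up to a
scalar, an evaluation functional on $H^0(\E)$, and these functionals span the
dual space. Hence the wedge products of $\ell$ of them span
$\wedge^\ell H^0(\E)^\vee\cong\wedge^4H^0(\E)$. A non-zero product is the
Pl\"ucker vector of the common kernel of its factors. The linear map
$\wedge^4H^0(\E)\to H^0(\wedge^4f_*\E)$ is non-zero, since $p(\E)\ge4$. So it is
non-zero on a general such product.

This means that a general subsheaf $\E_1\subset\E$ of colength $\ell$ admits an
injection $\Oc^{\oplus4}\hookrightarrow f_*\E_1$. By Lemma \ref{lem:elm}, $\E_1$
is stable, and its determinant is general if that of $\E$ is. Its degree is
$2g+2-h^1(\E)$. Now apply Proposition \ref{prop:four} with $m=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $g\ge8$ be even. By Lemma \ref{lem:G}, there is a line bundle $M$ of degree
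$g/2+1$ such that the non-negative part of $f_*M$ is $\Oc^{\oplus2}$. The bundle
$M\oplus M$ shows that the first bound in Proposition \ref{prop:four} is sharp.
A general elementary transformation of it of colength three is stable, with
$h^0=p=4$ and $h^1=g-3$. So for $i=4$ and $k=g-3$ the locus $B$ has a component
of type four.
\end{remark}

\section{Proof of the Main Theorem}

\subsection{Components of types one and two}
No restriction on $i$ or $k$ is needed in this subsection.

\begin{proposition}\label{prop:12}
The components of $B$ of types one and two are exactly those in (A) and (B), and
they are generically smooth. At the general point of a component of type at
least two, the map $f^*V(\E)\to\E$ is generically surjective.
\end{proposition}

\begin{proof}
Let $X$ be a component of type $p$ with general point $\E$. Put $V=V(\E)$ and
$m=i-p$. By Lemma \ref{lem:dim}, $\dim X\ge\rho_p$.

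\smallskip\noindent
$\boxed{\text{$V$ lies in $f_*M$ for a line subbundle $M$}}$\quad
Put $\mu=\deg M$, $s=e-2\mu>0$ and $\sigma=\sigma(\mu;p,m)$. Counting the pair
$(M,V)$, the quotient $\E/M$ and the extension class, we get
$\dim X\le\sigma+g+(s+g-2)$. By \eqref{eq:rho},
\[
\rho_p-(\sigma+s+2g-2)=\sigma+(p-1)s+p^2-1 .
\]
Hence $p=1$ and $\sigma=\mu-\nu m=0$, so $M=mA$. Thus $e>2\nu m$, and $X$ is the
closure of the irreducible family in (A), of dimension $\rho_1$. This also
proves the last statement of the proposition.

\smallskip\noindent
$\boxed{\text{Type two}}$\quad
Now $\E$ is an elementary transformation of $f^*V$. As $V$ is a specialization
of a balanced bundle, $X$ is the closure of the irreducible family in (B), and
we may take $V$ balanced. The three-dimensional group
$\mathrm{Aut}(V)/\mathbb C^*$ acts freely on the stable transformations of
$f^*V$. So $\dim X\le2(e-\nu m)-3=\rho_2$. If $m$ is odd, stability gives
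$e>\nu(m+1)$. If $m$ is even, it gives $e>\nu m$; then $\E$ contains
$\frac m2A+x$ for some point $x$, so $e\ge\nu m+3$.

For both types, the inequality $\rho_p=\dim X\ge\rho^{k_i}_d$ shows that $i=p$ or
$k\ge2\nu-p$. So the conditions in (A) and (B) are necessary.

\smallskip\noindent
$\boxed{\text{Existence}}$\quad
Assume these conditions. Let $V$ be balanced of rank $p$ and degree $m=i-p$, and
put $c=\lceil m/p\rceil$. Take $\E_0=f^*V$ if $p=2$, and $\E_0=mA\oplus N$ with
$\deg N\ll0$ if $p=1$. Let $\E$ be a general elementary transformation of $\E_0$
of degree $e$. It is stable by Lemma \ref{lem:elm}$(iii)$, applied to $M=cA$.

We have $2\chi(cA)<\chi(\E)\le0$. So Theorem \ref{thm:known}$(iii)$ gives
$h^0(\E_0)=i$. Hence $h^0(\E)=i$ and $V(\E)=V$. If $i>p$, then
\[
2\chi((c+1)A)<\chi(\E\otimes A)=i-k+2\nu\le i+p\le2c+4 .
\]
In the same way this gives $h^0(\E\otimes A)=i+p$, so $f_*\E$ has no summand
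$\Oc(-1)$. Now Lemma \ref{lem:dim} applies with $\K=0$. It shows that $B$ is
smooth of dimension $\rho_p$ at $\E$. The component through $\E$ has type at
least $p$. Its type is at most $p$, either because $i=p$ or by semicontinuity of
$h^0(\E\otimes A)$.
\end{proof}

\subsection{The possible components of type three}\label{ss:three}
From now on $m=i-3\ge0$, so that $k=2g+1+m-e$. We construct two kinds of
families.

\smallskip\noindent
$\boxed{\text{The family (C)}}$\quad
Let $(L,W)\in\G(e;3,2m)$, with $W$ generating $L$. Put $V=W^\vee(m)$. Then $V$
has degree $m$, and $\wedge^2V=W$. The dual of $f^*W\to L$ defines a line
subbundle $\K=mA-L$ of $f^*V$, and we set
\[
\E=f^*V/\K=\mathcal M_W^\vee\otimes mA .
\]
Then $\det\E=L$, and $\wedge^2V\to f_*L$ is the given inclusion. In particular
$V$ injects into $f_*\E$. Note that $\sigma(e;3,2m)=\rho_3$.

\smallskip\noindent
$\boxed{\text{The families (D)}}$\quad
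Let $(M,U)\in\G(\mu;2,m-j)$, with $U$ generating $M$. Let $\K=(m-j)A-M$ be the
kernel of $f^*U\to M$. Choose an extension
\[
0\to U\to V\to\Oc(j)\to0
\]
on $\Pp^1$, and put $\E_0=f^*V/\K$. This is an extension of $jA$ by $M$, and $V$
injects into $f_*\E_0$. Finally, let $\E$ be an elementary transformation of
$\E_0$ of colength $\ell=e-\mu-j\nu$.

These data form a smooth stack, whose components correspond to those of
$\G(\mu;2,m-j)$. Put $\sigma=\sigma(\mu;2,m-j)=2\mu-g-2-\nu(m-j)$. The dimension
of the stack is $(\sigma-1)-1-\chi(U(-j))+2\ell$. When $\E$ is stable, the only
automorphisms of the data are the scalars. So the number of moduli of the data
is
\begin{equation}\label{eq:dimD}
\sigma+(3j-m-3)+2\ell=2e-g-5-(\nu+1)m-(\nu-3)j=\rho_3+x_j .
\end{equation}
Here $x_j=g+1-e+(\nu-1)m-(\nu-3)j$. The conditions \eqref{eq:D} say that
$\sigma\ge0$, $2\mu<e$, $\ell\ge0$ and $x_j\ge0$. The first two give
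$e\ge g+3+\nu(m-j)$, and together with $x_j\ge0$ this implies
\begin{equation}\label{eq:j}
3j\ge m+2 .
\end{equation}

\begin{proposition}\label{prop:cand}
For any $d$ and $i$, a component $X$ of type three is the closure of the family
given by a component of $\G(e;3,2m)$, or of the family given by a component of
$\G(\mu;2,m-j)$ for a pair $(j,\mu)$ satisfying \eqref{eq:D}. The case that
occurs, and the point of $\G$, are determined by the general point of $X$.
\end{proposition}

\begin{proof}
Let $\E\in X$ be general and put $V=V(\E)$. By Proposition \ref{prop:12}, the
image $\E_0$ of $f^*V\to\E$ has finite colength $\ell$. Consider the map
$\psi:\wedge^2V\to f_*\det\E_0$.

Suppose that $\psi$ is injective. Then $\E_0$ arises from a point of
$\G(e-\ell;3,2m)$. So
\[
\rho_3\le\dim X\le\sigma(e-\ell;3,2m)+2\ell=\rho_3-\ell,
\]
and $\ell=0$.

Suppose that $\psi$ is not injective. Every bivector in dimension three is
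decomposable. So there is a subbundle $U\subset V$ of rank two such that the
image of $f^*U$ in $\E_0$ is a line bundle $M$. It is unique, since two such
subbundles would force $\E_0$ to have rank one. The kernels of $f^*U\to M$ and
$f^*V\to\E_0$ are nested line subbundles of $f^*V$, so they are equal. Thus $\E$
belongs to a family (D), with $V/U=\Oc(j)$ and $\mu=\deg M$. We have $\sigma\ge0$
by Lemma \ref{lem:G}, and $2\mu<e$ by stability. Finally $x_j\ge0$, by
\eqref{eq:dimD} and $\dim X\ge\rho_3$.

In both cases all stable members of the family lie in $B$, because
$h^0(\E)\ge\chi(V)=i$. So $X$ is the closure of the whole irreducible family.
\end{proof}

\subsection{Stability and smoothness in type three}

\begin{lemma}\label{lem:stab}
Let $\E_0$ have rank two and degree $e_0$. Suppose that it is generated by a
balanced subsheaf $V\subseteq f_*\E_0$ of rank three and degree $m\ge0$. Let $N$
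be a quotient line bundle of $\E_0$ with $2\deg N\le e_0$, and assume that the
image of $V$ in $f_*N$ has rank at least two. Then $e_0>g+\max\{m,1\}$. If
$\det\E_0$ is general, then $3e_0\ge4g+4+2\nu m$.
\end{lemma}

\begin{proof}
Put $n=\deg N$. If the image has rank three, then $\sigma(n;3,m)\ge0$. This gives
$3e_0\ge4g+12+2\nu m$, and both claims follow.

Otherwise the kernel of $V\to f_*N$ is $\Oc(a)$, with $a\le\lceil m/3\rceil$.
From $\sigma(n;2,m-a)\ge0$ we get
\[
e_0\ge g+2+\nu(m-a)\ge g+\max\{2,2m\}.
\]
Moreover $\det\E_0-N-aA$ is effective. So $\det\E_0$ lies in a locus of dimension
at most $\sigma(n;2,m-a)+(e_0-n-a\nu)\le\frac32e_0-g-2-\nu m$. For a general
determinant this number is at least $g$.
\end{proof}

Consider the following condition on a bundle $\E$:
\begin{equation}\label{eq:good}
\begin{gathered}
\text{$\E$ is stable, $p(\E)=3$, and, if $m\ge1$,}\\
\text{$f_*\E$ has no subsheaf of rank $4$ and degree $m-1$.}
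\end{gathered}
\end{equation}
Suppose that \eqref{eq:good} holds and that $V(\E)$ is balanced of degree $m$.
Then Lemma \ref{lem:dim}$(iii)$ applies. Indeed, either $m=0$, or a summand
$\Oc(-1)$ would give the forbidden subsheaf $V(\E)\oplus\Oc(-1)$.

\begin{lemma}\label{lem:C}
Suppose that \eqref{eq:good} holds at the general point of a component of
$\G(e;3,2m)$. Then this component maps birationally onto a generically smooth
component of $B$, of type three and dimension $\rho_3$.
\end{lemma}

\begin{proof}
At the general point $V$ is balanced, so $V\subseteq V(\E)$. Suppose that $V(\E)$
has degree $m'>m$. Then $(L,W)$ is determined by the point $(L,\wedge^2V(\E))$ of
$\G(e;3,2m')$ and by a subsheaf of colength $m'-m$ of $V(\E)$. These depend on
$\rho_3-(2\nu-3)(m'-m)<\rho_3$ parameters, a contradiction. So $V(\E)=V$, and
$\E$ determines $(L,W)$. Finally $\E\otimes\K^\vee=\mathcal M_W^\vee\otimes L$
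has no $H^1$, by \eqref{eq:petri}. Hence $\dim T_\E B=\rho_3$.
\end{proof}

\smallskip\noindent
$\boxed{e\le g+\max\{m,1\}}$\quad
This range contains all cases with $k\ge g+1$, since $k\ge g+1$ means
$e\le g+m$.

\begin{proposition}\label{prop:exist}
If $e\le g+\max\{m,1\}$, then all the loci in (C) and (D) exist. They are unions
of generically smooth components of $B$, of the stated dimensions.
\end{proposition}

\begin{proof}
The statements on non-emptiness and irreducibility of the parameter spaces are
Lemma \ref{lem:G}$(iii)$.

In this range, a stable $\E$ containing a globally generated $V\subseteq f_*\E$
of rank three and degree $m$ satisfies \eqref{eq:good}. Indeed, $p(\E)\ge4$
would give $h^0(\E)>i$ and $h^1(\E)\ge k+1\ge g+1$, against Corollary
\ref{cor:four}. If $m\ge1$, a subsheaf of rank four and degree $m-1$ would give
$2e\ge2g+4+3(m-1)>2g+2m$, by Proposition \ref{prop:four}.

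In the family (C), the map $\wedge^2V\to f_*L$ is injective. So no subsheaf of
$V$ of rank two maps into a line subbundle of $\E$. By Lemma \ref{lem:stab} the
general $\E$ is stable, and Lemma \ref{lem:C} applies.

Now take a general member of a component of a family (D). The bundles $U$ and
$Q:=f_*M/U$ are balanced. The inclusions $U\subset V$ with quotient $\Oc(j)$ form
an irreducible stack. By \eqref{eq:j}, the balanced bundle of rank three and
degree $m$ surjects onto $\Oc(j)$. Hence $V$ is balanced too.

{\em Stability.} Suppose that $\mu<j\nu$. By Lemma \ref{lem:stab}, a
destabilizing quotient of $\E_0$ kills a subsheaf of $V$ of rank two, so it
kills $U$. It is then $\E_0/M=jA$, whose degree is too large. So $\E_0$ is
stable, and $\E$ is stable by Lemma \ref{lem:elm}$(ii)$.

Suppose that $\mu\ge j\nu$. Then Lemma \ref{lem:elm}$(iii)$ applies, provided
that $\E_0\not\cong M\oplus M$. If $\E_0\cong M\oplus M$, then $M=jA$ and
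$\chi(jA)<0$. So $h^0(jA)=j+1$ and $p(\E_0)=2$. This contradicts
$V\subseteq V(\E_0)$.

{\em Sections.} We have $\E/M=jA+D$, with $D$ general of degree $\ell$. As $D$
contains no fibre of $f$, the subsheaf $\Oc(j)$ is saturated in $f_*(\E/M)$.
Since $Q$ is locally free, $V$ is saturated in $f_*\E$. As $p(\E)=3$, we get
$V(\E)=V$. So $\E$ determines the data, and by \eqref{eq:dimD} the family has
dimension $\rho_3+x_j$ in the moduli space.

{\em Tangent space.} Consider the exact sequence
\[
0\to M\otimes\K^\vee\to\E\otimes\K^\vee\to M+(2j-m)A+D\to0 .
\]
Its first term has no $H^1$, by \eqref{eq:petri}. The bundle $U(2j-m)$ is
balanced of degree $3j-m>0$, so it has no $H^1$ either. The bundle $Q(2j-m)$ is
balanced, and
\[
\chi(Q(2j-m))=\mu+\nu(2j-m)+1-g-(3j-m+2)=-(x_j+\ell)\le0 .
\]
Hence $h^1(M+(2j-m)A)=x_j+\ell$. Adding the general divisor $D$ lowers this
number to $x_j$. So $h^1(\E\otimes\K^\vee)=x_j$, and Lemma \ref{lem:dim}$(iii)$
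gives $\dim T_\E B=\rho_3+x_j$. This is the dimension of the family.
\end{proof}

\smallskip\noindent
$\boxed{i=3,\ e\ge g+2}$\quad
This is the only case of the Main Theorem which is left.

\begin{proposition}\label{prop:i3}
If $i=3$ and $e\ge g+2$, then no pair $(j,\mu)$ satisfies \eqref{eq:D}, and
$\B_3$ is a regular component of $B$.
\end{proposition}

\begin{proof}
By \eqref{eq:j}, such a pair would have $j\ge1$. Then
$x_j=g+1-e-(\nu-3)j<0$, a contradiction.

By Proposition \ref{prop:exist}, there is a stable bundle of degree $g+1$ with
$h^0=p=3$. For $\nu\ge4$ it comes from (C), and for $\nu=3$ it comes from (D)
with $(j,\mu)=(1,\lfloor g/2\rfloor)$. By Lemma \ref{lem:elm}, its general
elementary transformation of degree $e$ is stable with $h^0=p=3$. So $B$ has a
component of type three. By Proposition \ref{prop:cand}, this component comes
from the irreducible scheme $\G(e;3,0)$. Its general point satisfies
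\eqref{eq:good}, and Lemma \ref{lem:C} applies.
\end{proof}

\subsection{General determinant}\label{ss:det}

\begin{proof}[Proof of the Main Corollary]
The line bundle $L=2K-\xi$ is general in $\Pic^e(C)$. The components of $B_\xi$
are the components of the general fibres of those components of $B$ which
dominate $\Pic^e(C)$. Generic smoothness passes to the general fibre. By
Corollary \ref{cor:four}, a dominant component has type at most three.

Types one and two are given by Proposition \ref{prop:12}. The component $\B_1$ is
dominant, and its general fibre is dominated by a single space of extensions. On
$\B_2$ the determinant is $(i-2)A+D$, with $D$ general of degree
$\ell=e-\nu(i-2)$. So $\B_2$ is dominant exactly when $\ell\ge g$, and this
implies the bounds on $e$ in (B). The general fibre of the Quot scheme is then
birational to a $(\Pp^1)^\ell$-fibration over $|L-(i-2)A|$, so it is irreducible.

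We turn to type three. The hypothesis $4k>3g-3$ reads $4e<5g+7+4m$. As $g\ge5$,
it implies
\begin{equation}\label{eq:range}
3e<4g+4+2\nu m .
\end{equation}
If $i=3$, the families (D) occur only for $e\le g+1$, where \eqref{eq:range} also
holds. The determinants in a family (D) fill a locus of dimension at most
$\sigma+\ell=e+\mu-g-2-\nu m$. By \eqref{eq:range} this is less than $g$. So only
the family (C) can be dominant.

For general $L$, the direct image $f_*L$ is balanced, equal to
$\Oc(a)^{\oplus b}\oplus\Oc(a-1)^{\oplus(\nu-b)}$. It has a subsheaf of rank
three and degree $2m$ exactly when $3(a-1)+\min\{b,3\}\ge2m$. This is the stated
condition. When it holds, $\G(e;3,2m)$ is irreducible and dominates $\Pic^e(C)$.
Its general fibre is irreducible, being dominated by an open subset of
$\Hom(W,f_*L)$ with $W$ balanced.

It remains to see that this family gives a generically smooth component. If
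$m=0$, then $e\ge g+2$ and Proposition \ref{prop:i3} applies. If $m\ge1$, we
check \eqref{eq:good} and use Lemma \ref{lem:C}. The general $\E$ is stable by
Lemma \ref{lem:stab} and \eqref{eq:range}. It has $p(\E)=3$ by Corollary
\ref{cor:four}. Finally, by Proposition \ref{prop:four}, a subsheaf of rank four
and degree $m-1$ would give $4e\ge5g+11+6(m-1)\ge5g+7+4m$, against the
hypothesis.
\end{proof}

\end{document}
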